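# Tracy–Widom Edge Statistics from Boltzmann-Weighted Lattice Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetrized planar slice of an Ising configuration is a random matrix in which all entries are dependent. We prove that its largest eigenvalues follow the Tracy–Widom statistics of the Gaussian orthogonal ensemble (GOE) at every temperature $T>T_c$ in every dimension $d\ge2$, and at the critical point itself for $d\ge4$. The location and scale of the edge are determined by the two-point function, and the edge lies strictly below the row-sum estimate used in earlier work. We also show that the Wick approximation bounds every spectral moment from above in any zero-field ferromagnet. In the regimes just listed, it remains asymptotically exact on the edge scale $L^{-2/3}$ of an $L\times L$ matrix. The proof uses correlation inequalities in place of a local law. It allows correlations decaying as slowly as $r^{-2}$, which are not summable over the slice, and it needs no mixing assumption.

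## I. Introduction

Statistical mechanics and random matrix theory both predict that large systems forget most of their microscopic details. The two predictions can be compared directly by reading an equilibrium spin configuration as a matrix. The largest eigenvalues give a demanding test, because they respond strongly to long-wavelength fluctuations.

Such matrices were introduced for the planar Ising model by Saberi, Saber, and Moessner [1]. Önder, Saberi, and Moessner [2] then developed a general description in terms of a momentum-space variance matrix $\mathcal V$. They computed moments by keeping only Wick contractions, described the bulk by the Vector Dyson Equation, and estimated the edge by $\Sigma=2\sqrt{\|\mathcal V\|_\infty}$. The omitted cumulants were not bounded, the Dyson equation was used heuristically at criticality, and extreme eigenvalues were left outside the theory. A related study treats thresholded Gaussian fields [3].

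Here we control the error of the Wick approximation for ferromagnets, accurately enough to resolve individual eigenvalues at the edge. This gives the exact edge and the limiting law of the largest eigenvalues, including at critical points in and above four dimensions.

The closest rigorous results concern general correlated matrices. The global density is known for stationary functions of independent variables [4], and a recent comparison of spectra in Hausdorff distance is given in Ref. [5]. Edge universality was proved by Alt, Erdős, Krüger, and Schröder [6] and by Adhikari and Che [7]; see also Erdős, Henheik, and Riabov [8]. The explicit sufficient conditions in Refs. [6,8] require a covariance decaying faster than $r^{-2}$, bounds on cumulants of all orders, and a mixing or finite-range property. At fixed $T>T_c$ these conditions might be verifiable for the Ising measure, although we know of no such verification. The critical decay $r^{-2}$ in four dimensions falls outside them. Our hypotheses involve only ferromagnetism and the two-point function.

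We combine several existing tools. The correlation inequalities are due to Newman [9] and Aizenman [10]. Passing from high traces to the Airy process is Soshnikov's method [11]. The reduction of Wick pairings to diagrams follows Okounkov [12] and has been applied to variance profiles by Liu and Zou [13]. Our analysis of the Dyson equation adapts ideas of Ajanki, Erdős, and Krüger [14]. The new step is to apply the correlation inequalities to traces of very high order and to bound their error by a positivity argument in momentum space.

Section II defines the ensembles and states the results, and Section III verifies the hypotheses for the Ising model. Section IV compares spin and Gaussian moments. Section V solves the Dyson equation near the edge, and Section VI derives the edge statistics. We close with the limits of the method.

## II. Definition and Scope

By a *ferromagnet* we mean a finite system of spins $S=\pm1$ with pair couplings $J\ge0$ and no external field. We assume that $L^2$ of the spins are indexed by the torus $\mathbb Z_L^2$, and that
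$$\langle S_{\mathbf r}S_{\mathbf r'}\rangle=G(\mathbf r-\mathbf r'),$$
where $G$ is invariant under reflection of either coordinate and under their exchange. Griffiths' inequality gives $G\ge0$. The main example is the slice $(x,y,0,\dots,0)$ of the nearest-neighbor model on the periodic lattice $\mathbb Z_L^d$. As in Ref. [2], the matrix is
$$\mathcal M_{xy}=\frac{S_{xy}+S_{yx}}{\sqrt{2L}},\tag{II.1}$$
with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. With $k_a=2\pi a/L$, the structure factor and variance matrix are
$$F_{ab}=\sum_{x,y}G(x,y)e^{i(k_ax+k_by)},\qquad \mathcal V=F/L.\tag{II.2}$$

Let $\phi$ be the centered Gaussian field with covariance $G$, and set $\mathcal W=(\phi+\phi^T)/\sqrt{2L}$. The Wick approximation replaces $\mathcal M$ by $\mathcal W$. We write $\mathbb E$ for the Gaussian average.

The Fourier treatment of $\mathcal W$ [2,15] is simplest in the real orthonormal basis $h_a(x)=L^{-1/2}(\cos k_ax+\sin k_ax)$. By reflection symmetry, $h_a\otimes h_b$ is an eigenvector of the covariance of $\phi$ with eigenvalue $F_{ab}$. Hence $\hat{\mathcal W}_{ab}=h_a^T\mathcal Wh_b$ satisfies
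$$\mathbb E\,\hat{\mathcal W}_{ab}\hat{\mathcal W}_{a'b'}=\mathcal V_{ab}\,(\delta_{ab'}\delta_{ba'}+\delta_{aa'}\delta_{bb'}).\tag{II.3}$$

**Definition 1 (Admissible Ensemble).** A sequence of ferromagnets, with $L\to\infty$, is *admissible* if there is a constant $K$ such that
$$F_{ab}\ge\frac1K,\qquad G(\mathbf r)\le\frac{K}{(1+|\mathbf r|)^2}+\frac K{L^{19/10}}.\tag{II.4}$$
Here $|\mathbf r|$ is the maximum-norm distance on the torus. The last term allows for the plateau of a critical correlator in a periodic box.

Throughout, $L$ is large. The positive constants $c,C$ depend only on $K$ and on parameters declared fixed. For vectors we write $\overline u=L^{-1}\sum_au_a$ and $\|u\|_2^2=\overline{u^2}$, and we take products and quotients componentwise.

Define the edge by the variational formula
$$\lambda_+=\min_{u>0}\ \max_a\left[\frac1{u_a}+(\mathcal Vu)_a\right],\tag{II.5}$$
which is of the type found by Lehner [16]. Its minimizer $g$ is unique (Section V). Let $\psi>0$ be the Perron eigenvector of $\mathcal T_{ab}=g_a\mathcal V_{ab}g_b$, with $\|\psi\|_2=1$, and put
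$$A=\overline{g\psi},\qquad B=\overline{\psi^3},\qquad \gamma=A/B^{1/3}.\tag{II.6}$$
These quantities depend on $L$. For independent spins, $\mathcal W$ is the GOE, $\lambda_+=2$, and $\gamma=1$.

**Theorem 1 (Edge Statistics).** For an admissible ensemble, $c\le\gamma\le C$, and for every fixed $k$ the variables
$$\gamma L^{2/3}(\lambda_i-\lambda_+),\qquad i=1,\dots,k,$$
converge jointly in distribution to the $k$ largest points of the GOE Airy process. In particular, the rescaled largest eigenvalue has the GOE Tracy–Widom law [17]. The edge satisfies
$$\lambda_+^2\le\Sigma^2-c\sum_{x\ne0}G(x,0).\tag{II.7}$$
The nearest-neighbor Ising model is admissible for $d\ge2$ at every fixed $T>T_c$, and for $d\ge4$ uniformly over all $T\ge T_c$.

For that model $G(1,0)\ge\tanh\beta$, so $\Sigma$ overestimates the edge at every finite temperature in this range. Spin-flip symmetry gives the corresponding statements for the smallest eigenvalues.

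Let $\rho_L$ be the probability measure with Stieltjes transform $\overline{m(z)}$, where $m$ solves the Vector Dyson Equation $(z+\mathcal Vm)m+1=0$ [14]. Its moments are the sums over non-crossing pairings used in Ref. [2].

**Theorem 2 (Accuracy of the Wick Approximation).**

(a) For every ferromagnet, at every temperature and size, and all integers $p_j\ge0$,
$$\Big\langle\prod_j\operatorname{Tr}\mathcal M^{p_j}\Big\rangle\le\mathbb E\prod_j\operatorname{Tr}\mathcal W^{p_j}.$$

(b) For an admissible ensemble, fixed $n$ and $\tau_0$, and $0\le t_j\le\tau_0L^{2/3}$,
$$0\le\mathbb E\prod_{j=1}^n\operatorname{Tr}e^{t_j(\mathcal W-\lambda_+)}-\Big\langle\prod_{j=1}^n\operatorname{Tr}e^{t_j(\mathcal M-\lambda_+)}\Big\rangle\le C\,\frac{\max_jt_j}{L}\prod_{j=1}^n\frac L{(1+t_j)^{3/2}}.\tag{II.8}$$

(c) For an admissible ensemble and fixed $p$, the variable $L^{-1}\operatorname{Tr}\mathcal M^p$ has mean $\int\lambda^p\,d\rho_L+O(L^{-9/10})$ and variance $O(L^{-1})$.

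Part (a) fixes the sign of the total contribution of the omitted cumulants, which Ref. [2] inferred from Monte Carlo data for the Ising model.

## III. Admissible Ensembles: Off-Critical and Critical Behavior

We verify Eq. (II.4) for the nearest-neighbor model.

For the lower bound, color the slice with five colors so that neighbors differ. Given all other spins, those of one color are independent, each with variance at least $\cosh^{-2}(2d\beta)$. For any real $f$, one color carries at least a fifth of $\sum f_{\mathbf r}^2$. Conditioning on the remaining spins gives
$$\operatorname{Var}\sum_{\mathbf r}f_{\mathbf r}S_{\mathbf r}\ge\frac{\sum f_{\mathbf r}^2}{5\cosh^2(2d\beta)}.$$
The $F_{ab}$ are the eigenvalues of the covariance, so they are bounded below uniformly in $\beta\le\beta_c$.

For the upper bound, let $G_\infty$ be the free infinite-volume correlator. Let $\theta_n$ be the magnetization at the center of a box of radius $n$ with plus boundary conditions. We claim that
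$$G(\mathbf r)\le G_\infty(\mathbf r)+\theta_n^2,\qquad n=\lfloor L/10\rfloor.\tag{III.1}$$
If $|\mathbf r|>2n+2$, set all spins to $+1$ outside the two boxes of radius $n$ centered at $0$ and $\mathbf r$. Griffiths' inequality gives $G(\mathbf r)\le\theta_n^2$.

Otherwise, set the spins to $+1$ outside the box of radius $4n$ centered at $0$. This again increases the correlation. The product of the two magnetizations in this box is at most $\theta_n^2$. By the Griffiths–Hurst–Sherman (GHS) inequality [18], the connected correlation is at most its zero-field value, which is at most $G_\infty(\mathbf r)$. This proves Eq. (III.1).

### A. The Regime $T>T_c$

Here $G_\infty$ decays exponentially in every dimension [19]. The GHS inequality also makes the magnetization concave in the boundary field, so
$$\theta_n\le2d\beta\sum_{|\mathbf x|=n}G_\infty(\mathbf x).$$
Both terms in Eq. (III.1) are therefore exponentially small, and the ensemble is admissible.

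### B. The Regime $T=T_c$, $d\ge4$

We use two known bounds at $\beta_c$:
$$G_\infty(\mathbf x)\le C|\mathbf x|^{2-d},\qquad \theta_n\le C\,\frac{(\log n)^{5/2}}n.\tag{III.2}$$
The first is the infrared bound in position space [20]. The second is due to van Engelenburg, Garban, Panis, and Severo [21, Theorems 1.2 and 1.4]. Both left sides increase with $\beta$. Equation (III.1) thus gives Eq. (II.4) with one constant $K$ for all $\beta\le\beta_c$.

### C. Bounds on the Variance Profile

Let $F_a$ be a row of $F$, and let $\delta_{a,b}$ be the distance between $k_a$ and $k_b$ on the circle. Every admissible ensemble satisfies
$$\max F_{ab}\le CL^{1/10},\qquad\|F_a\|_2\le C,\qquad\|F_a-F_b\|_2^2\le C(\delta_{a,b}+L^{-4/5}).\tag{III.3}$$
The first bound follows by summing Eq. (II.4). The second follows from Parseval's identity and $\sum_xG(x,y)\le C(1+|y|)^{-1}+CL^{-9/10}$.

For the third, write $\delta=\delta_{a,b}$ and use $|e^{ik_ax}-e^{ik_bx}|\le2\min\{1,(\delta|x|)^{3/4}\}$ to obtain
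$$\sum_xG(x,y)\,|e^{ik_ax}-e^{ik_bx}|\le C\min\Big\{\frac1{1+|y|},\frac{\delta^{3/4}}{(1+|y|)^{1/4}}\Big\}+CL^{-9/10}.$$
Squaring, summing over $y$, and splitting at $|y|=1/\delta$ gives the claim by Parseval's identity.

## IV. Moment Method

### A. Two-Sided Bounds on the Wick Approximation

Let $U_4$ be the connected four-point function of the spins. For any ferromagnet and any sites $\mathbf r_1,\dots,\mathbf r_{2p}$,
$$0\le\mathbb E\prod_i\phi_{\mathbf r_i}-\Big\langle\prod_iS_{\mathbf r_i}\Big\rangle\le\frac32\sum_{\substack{I\subset\{1,\dots,2p\}\\|I|=4}}|U_4(\mathbf r_I)|\ \mathbb E\prod_{i\notin I}\phi_{\mathbf r_i}.\tag{IV.1}$$
The first inequality is Newman's [9]. The second is Aizenman's [10, Proposition 12.1], restated in Ref. [22, Proposition 4.7]. Sites may coincide, since a repeated spin is a limit of strongly coupled copies.

Aizenman's random-current identity [10] expresses $-U_4$ as $2G(\mathbf r_1-\mathbf r_2)G(\mathbf r_3-\mathbf r_4)$ times a probability. Taking the geometric mean over the three pairings gives
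$$|U_4(\mathbf r_1,\dots,\mathbf r_4)|\le2\prod_{i<j}G(\mathbf r_i-\mathbf r_j)^{1/3}.\tag{IV.2}$$

Now let $P$ be a polynomial with nonnegative coefficients in variables $s_{\mathbf r}$. Apply Eq. (IV.1) to each even monomial; odd monomials average to zero. Each set $I$ has $24$ orderings, so
$$0\le\mathbb EP(\phi)-\langle P(S)\rangle\le\frac1{16}\sum_{\mathbf r_1,\dots,\mathbf r_4}|U_4|\ \mathbb E\,\partial_{\mathbf r_1}\partial_{\mathbf r_2}\partial_{\mathbf r_3}\partial_{\mathbf r_4}P(\phi).\tag{IV.3}$$
A product of traces of powers of $\mathcal M$ is such a polynomial. This proves Theorem 2(a).

Each expectation on the right of Eq. (IV.3) is nonnegative, so $|U_4|$ may be replaced by any pointwise upper bound. Write $\mathbf r_i=(x_i,y_i)$ and define
$$\kappa(x)=(1+|x|)^{-3/10},\qquad Q(x_1,\dots,x_4)=\prod_{i<j}\kappa(x_i-x_j).$$
Admissibility gives $G(x,y)\le C\kappa(x)^3\kappa(y)^3$. By Eq. (IV.2),
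$$|U_4|\le C\,\mathcal U,\qquad\mathcal U=Q(x_1,\dots,x_4)\,Q(y_1,\dots,y_4).$$
Appendix A proves two properties of this bound.

1. The Fourier transform $\tilde{\mathcal U}(\mathbf a)=\sum_{\mathbf x\in\mathbb Z_L^8}\mathcal U(\mathbf x)e^{i\sum_jk_{a_j}\mathbf x_j}$ is nonnegative.
2. For any pairing of the eight coordinates, the sum of $\mathcal U$ over configurations with paired coordinates equal is at most $CL^2$.

### B. High-Order Traces

We use the following Gaussian estimate, proved independently of this section in Section VI. For fixed $q$ and $\tau_0$,
$$\Big[\mathbb E\big(e^{t(\hat{\mathcal W}-\lambda_+)}\big)_{aa}^{\,q}\Big]^{1/q}\le\frac C{(1+t)^{3/2}},\qquad0\le t\le\tau_0L^{2/3}.\tag{IV.4}$$

*Proof of Theorem 2(b).* Take $P=\prod_j\operatorname{Tr}e^{t_jX}$, where $X=(s+s^T)/\sqrt{2L}-\lambda_+$. Its Taylor coefficients in $s$ are nonnegative. The Gaussian field has all exponential moments, so Eq. (IV.3) applies term by term.

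Let $\Delta_{\mathbf r}=\partial_{\mathbf r}X$. Duhamel's formula gives
$$\partial_{\mathbf r_1}\cdots\partial_{\mathbf r_q}\operatorname{Tr}e^{tX}=t\sum_{\pi:\,\pi(1)=1}\ \int_{\sigma_1+\dots+\sigma_q=t}\operatorname{Tr}\prod_{i=1}^q\big(\Delta_{\mathbf r_{\pi(i)}}e^{\sigma_iX}\big),\tag{IV.5}$$
where $\pi$ runs over permutations and the integral is over $\sigma_i\ge0$. The fourth derivative of $P$ is therefore a sum of boundedly many terms
$$\frac1{(2L)^2}\Big(\prod_{j\in\mathcal J}t_j\Big)\int Y\prod_{i=1}^4R^{(i)}_{\mathbf x_{2i-1}\mathbf x_{2i}},\qquad R^{(i)}=e^{\sigma_iX}.\tag{IV.6}$$
Here $\mathcal J\neq\emptyset$ indexes the differentiated traces, and $Y$ is the product of the others. The integral is over one simplex for each $j\in\mathcal J$. The list $\mathbf x$ consists of $x_1,y_1,\dots,x_4,y_4$ in some fixed order.

Set $s=\phi$ and expand
$$R_{xy}=L^{-1}\sum_{a,b}e^{i(k_ax+k_by)}\tilde R_{ab}.$$
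The law of $\phi$ is invariant under $\phi\mapsto O\phi O^T$ for every real orthogonal circulant $O$, because $O\otimes O$ commutes with the covariance. This transformation preserves $Y$ and multiplies $\tilde R_{ab}$ by $\omega_a\omega_b$. The phases $\omega_a$ are arbitrary subject to $\omega_{-a}=\omega_a^*$. Consequently,
$$Z(\mathbf a)=\mathbb E\Big[Y\prod_{i=1}^4\tilde R^{(i)}_{a_{2i-1}a_{2i}}\Big]$$
vanishes unless the eight momenta split into pairs $(a,-a)$.

Each $R$ is real and positive definite. Hence $|\tilde R_{ab}|^2\le r_ar_b$, where $r_a=\frac12(h_a^TRh_a+h_{-a}^TRh_{-a})$. Hölder's inequality and Eq. (IV.4) give
$$|Z(\mathbf a)|\le Z_*:=C\prod_{i=1}^4\frac1{(1+\sigma_i)^{3/2}}\prod_{j\notin\mathcal J}\frac L{(1+t_j)^{3/2}}.$$

Property 1 lets us insert this bound without taking absolute values of $\tilde{\mathcal U}$. With $\Pi$ running over the pairings of eight objects,
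$$\Big|\sum_{\mathbf x}\mathcal U(\mathbf x)\,\mathbb E\Big[Y\prod_iR^{(i)}_{\mathbf x_{2i-1}\mathbf x_{2i}}\Big]\Big|\le\frac{Z_*}{L^4}\sum_\Pi\sum_{a_i=-a_{\Pi(i)}}\tilde{\mathcal U}(\mathbf a)=Z_*\sum_\Pi\sum_{\mathbf x_i=\mathbf x_{\Pi(i)}}\mathcal U(\mathbf x).$$
By property 2, this is at most $CL^2Z_*$. The factor $L^2$ cancels the prefactor in Eq. (IV.6).

Finally, a convolution of at most four copies of $(1+\sigma)^{-3/2}$ is at most $C(1+t)^{-3/2}$. A differentiated trace thus contributes $Ct_j(1+t_j)^{-3/2}$, while an undifferentiated one contributes $CL(1+t_j)^{-3/2}$. Since $\mathcal J\ne\emptyset$ and $t_j\le L$, Eq. (II.8) follows. ∎

*Proof of Theorem 2(c).* Take $n=1$ and $t=1$ in Eq. (II.8). All terms in the Taylor expansion of the difference are nonnegative, and $\lambda_+\le C$. Thus
$$0\le\mathbb E\operatorname{Tr}\mathcal W^p-\langle\operatorname{Tr}\mathcal M^p\rangle\le C.$$

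In the Wick expansion of $\hat{\mathcal W}$, the non-crossing pairings give trees and sum to $L\int\lambda^pd\rho_L$. Every other term gives a connected graph with a cycle. Bound each edge outside a spanning tree by $CL^{-9/10}$, and sum over the tree using $\|\mathcal V\|_\infty\le C$. These terms total $O(L^{1/10})$, which proves the statement about the mean.

The same bound on connected pairings of two traces gives $\operatorname{Var}\operatorname{Tr}\mathcal W^p=O(L^{1/10})$. Part (a) now yields
$$\operatorname{Var}\operatorname{Tr}\mathcal M^p\le\mathbb E(\operatorname{Tr}\mathcal W^p)^2-\langle\operatorname{Tr}\mathcal M^p\rangle^2\le CL.\qquad∎$$

## V. The Vector Dyson Equation at the Spectral Edge

### A. The Edge Solution

Put $\Phi(u)=1/u+\mathcal Vu$. All entries of $\mathcal V$ are positive, so the minimum in Eq. (II.5) is attained, say at $g$. If some component $\Phi_a(g)$ were below $\lambda_+$, slightly decreasing $g_a$ would lower every other component, contradicting minimality. Hence
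$$1/g+\mathcal Vg=\lambda_+.\tag{V.1}$$

Let $\Lambda$ be the Perron eigenvalue of $\mathcal T$. The derivative of $\Phi$ along $g\psi$ is $(\Lambda-1)\psi/g$, whose components all have the same sign. Minimality forces $\Lambda=1$, so
$$\|\mathcal T\|=1,\qquad\mathcal V(g\psi)=\psi/g.\tag{V.2}$$

We next show that
$$c\le g_a\le C,\qquad c\le\psi_a\le C.\tag{V.3}$$
A constant trial vector gives $\lambda_+\le\Sigma\le C$, and so $g\ge1/\lambda_+\ge c$. Also,
$$K^{-1}\|g\|_2^4\le\overline{g\,\mathcal Tg}\le\|g\|_2^2,$$
so $\|g\|_2^2\le K$. Equations (V.1) and (III.3) then imply
$$|g_a^{-1}-g_b^{-1}|\le\|F_a-F_b\|_2\|g\|_2\le C(\delta_{a,b}+L^{-4/5})^{1/2}.$$
With $\epsilon=g_a^{-2}+L^{-4/5}$, it follows that
$$K\ge\overline{g^2}\ge\frac cL\sum_b\frac1{\epsilon+\delta_{a,b}}\ge c\log\frac1\epsilon.$$
Thus $\epsilon\ge c$, and $g_a\le C$ for large $L$. This logarithm is the step that uses the decay exponent $2$.

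From $\psi_a=g_a\overline{F_ag\psi}$ we obtain $\psi_a\le C$. The same identity gives $\psi_a\ge c\overline\psi\ge c\,\overline{\psi^2}/\max\psi$. This proves Eq. (V.3), and hence $c\le\gamma\le C$.

These bounds give a spectral gap. For some fixed $\delta>0$, the symmetric matrix $\mathcal T-\delta\psi\psi^T/L$ has nonnegative entries. It has the positive eigenvector $\psi$, with eigenvalue $1-\delta$. Therefore
$$\|\mathcal T|_{\psi^\perp}\|\le1-\delta.\tag{V.4}$$

To prove Eq. (II.7), let $v_a=\sum_b\mathcal V_{ab}=\sum_xG(x,0)e^{ik_ax}$. Then $\Sigma^2=4v_0$ and $\overline v=1$. Averaging Eq. (V.1) against $g\psi$ gives $\lambda_+A=2\overline\psi$. By the Cauchy–Schwarz inequality and Eq. (V.2),
$$\lambda_+^2\le\frac{4\,\overline{\psi/g}}A=\frac{4\,\overline{vg\psi}}A=\Sigma^2-\frac{4\,\overline{(v_0-v)g\psi}}A\le\Sigma^2-c(v_0-1).$$

### B. Trees and Chains

For $z=\lambda_++\zeta$ with $\zeta\ge0$, let $g_a(z)$ be the generating function of rooted plane trees with vertex labels in $\mathbb Z_L$ and root label $a$. A tree with $j$ edges has weight $z^{-2j-1}$ times the product of $\mathcal V$ over its edges.

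Truncating the height gives the increasing iteration $u\mapsto1/(z-\mathcal Vu)$, started at $0$. By Eq. (V.1), it stays below $g$. The series therefore converges, $g(z)\le g$, and
$$1/g(z)+\mathcal Vg(z)=z.$$
This is the Vector Dyson Equation for $m=-g(z)$.

Write $g(z)=g(1-w)$, with $0\le w<1$. Subtracting Eq. (V.1), and then averaging against $\psi$, gives
$$\frac w{1-w}=\zeta g+\mathcal Tw,\qquad\overline{\psi\,\frac{w^2}{1-w}}=A\zeta.\tag{V.5}$$
At $\zeta=0$ this forces $w=0$. Every minimizer thus equals $g(\lambda_+)$, which proves uniqueness.

For $\zeta\le1$, the second identity gives $\|w\|_2\le C\sqrt\zeta$. By Eq. (III.3), $\|\mathcal Tu\|_\infty\le C\|u\|_2$ for all $u$. The first identity then gives $w/(1-w)\le C\sqrt\zeta$ and $(1-\mathcal T)w=O(\zeta)$ componentwise.

Decompose $w=\alpha\psi+w^\perp$, where $\alpha\ge0$. The gap gives $\|w^\perp\|_2\le C\zeta$, and $w^\perp=\mathcal Tw^\perp+O(\zeta)$ upgrades this to a componentwise bound. The second identity becomes $B\alpha^2=A\zeta+O(\zeta^{3/2})$. Hence
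$$w=\sqrt{A\zeta/B}\;\psi+O(\zeta).\tag{V.6}$$
The square-root singularity identifies $\lambda_+$ as the upper edge of $\rho_L$.

We also need the generating function of a chain with trees attached on both sides:
$$\Gamma(z,z')=\sum_{j\ge0}\mathcal V(D\mathcal V)^j,\qquad D=\operatorname{diag}\big(g(z)g(z')\big).$$
Put $\epsilon=\sqrt\zeta+\sqrt{\zeta'}$ and $\mathcal T'=D^{1/2}\mathcal VD^{1/2}$. Since $D^{1/2}=g[1-(w+w')/2+O(\epsilon^2)]$, we have $\|\mathcal T'-\mathcal T\|=O(\epsilon)$. By the gap and first-order perturbation theory, the top eigenvalue of $\mathcal T'$ is
$$1-\overline{\psi^2(w+w')}+O(\epsilon^2)=1-\sqrt{AB}\,\epsilon+O(\epsilon^2).$$
Its eigenvector is $\psi+O(\epsilon)$ in $\|\cdot\|_2$, and the rest of the spectrum stays away from $\pm1$.

Insert this into $\Gamma=\mathcal V+\mathcal VD^{1/2}(1-\mathcal T')^{-1}D^{1/2}\mathcal V$. Using $\|F_a\|_2\le C$ and Eq. (V.2), we obtain, for $0<\epsilon\le c$,
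$$L\,\Gamma_{ab}(z,z')=F_{ab}+\frac{\psi_a\psi_b}{g_ag_b}\,\frac1{\sqrt{AB}\,(\sqrt\zeta+\sqrt{\zeta'})}+O(1).\tag{V.7}$$
Finally, $1/g(z)\ge\zeta+1/g$, and $\Gamma$ decreases with $z$. Thus, for all $\zeta>0$,
$$g_a(z)\le\frac C{1+\zeta},\qquad\Gamma_{ab}(z,z)\le\frac CL\big(L^{1/10}+\zeta^{-1/2}\big).\tag{V.8}$$

## VI. Statistics of the Largest Eigenvalues

### A. Diagram Expansion

Fix $n$ and labels $a_1,\dots,a_n$, and consider
$$f(t_1,\dots,t_n)=\mathbb E\prod_{j=1}^n\big(e^{t_j(\hat{\mathcal W}-\lambda_+)}\big)_{a_ja_j}.$$
Expand the exponentials in powers of $\hat{\mathcal W}$. The power $p_j$ in factor $j$ is represented by an oriented polygon with $p_j$ sides and one marked corner. Wick's theorem glues the sides in pairs, and the two terms in Eq. (II.3) give the two ways of gluing a pair.

Each gluing is a graph drawn on a surface with $n$ faces. Its weight is the product of $\mathcal V$ over its edges, summed over vertex labels, with label $a_j$ at the $j$th marked corner.

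Call a vertex *marked* if it carries a marked corner. Repeatedly delete unmarked vertices of degree one, and then erase unmarked vertices of degree two. The result is a *diagram* $\mathfrak D$. A component that was a tree becomes an isolated vertex, which we call trivial.

The marks exclude automorphisms. Each nontrivial component of a gluing is therefore recovered uniquely by subdividing edges and planting a plane tree, possibly without edges, in each corner. A marked corner receives two trees, one on each side of the mark. Thus $f=\sum_{\mathfrak D}f_{\mathfrak D}$, where each $f_{\mathfrak D}$ is nonnegative and factorizes over components.

Take the Laplace transform in $t_j$ at $\zeta_j$, and put $z_j=\lambda_++\zeta_j$. Face $j$ receives the factor $z_j^{-p_j-1}$, or one factor $1/z_j$ per corner with the marked corner counted twice. A trivial component has transform $g_{a_j}(z_j)$. A nontrivial one has transform
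$$\tilde f_{\mathfrak D}=\sum_{\text{labels}}\ \prod_{\text{corners}}g_a(z_j)\prod_{\text{edges}}\Gamma_{ab}(z_i,z_j).\tag{VI.1}$$
Here each corner uses its own label and face, each edge uses its endpoint labels and adjacent faces, and marked corners count twice.

### B. Uniform Bounds

Consider connected nontrivial diagrams with $n$ faces, $\ell$ edges, and $\nu$ unmarked vertices. Unmarked vertices have degree at least three, and the $n$ marked corners are distinct. Hence
$$2\ell\ge3\nu+n.\tag{VI.2}$$

There are at most $C^\ell\ell^{\ell-\nu}$ such diagrams. To see this, cut the edges outside a spanning tree; their number $j$ is at most $\ell-\nu$. This leaves a rooted plane tree with at most $2\ell$ edges. There are at most $C^\ell$ choices for that tree, its cut leaves, and the other marks. There are at most $2^j(2j-1)!!\le(4\ell)^j$ ways to rejoin the leaves, with or without twists.

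Let $1\le t\le\tau_0L^{2/3}$, and choose all $\zeta_j=\ell/t$. Positivity and Eq. (V.8) give
$$\int_{[0,2t]^n}f_{\mathfrak D}\le e^{2n\ell}\tilde f_{\mathfrak D}\le C^\ell L^{\nu-\ell}\left[\frac{L^{1/10}+\sqrt{t/\ell}}{(1+\ell/t)^2}\right]^\ell.$$
Multiplication by the number of diagrams produces the factor $(\ell/L)^{\ell-\nu}$. By Eq. (VI.2), the exponent $\ell-\nu$ exceeds $(\ell+n)/3$ by an amount in $[0,2\ell/3]$. Since $t\le L$, the total is at most $(\ell/L)^{n/3}(Cb)^\ell$, where
$$b=\Big(\frac\ell L\Big)^{1/3}\frac{L^{1/10}+\sqrt{t/\ell}}{(1+\ell/t)^{4/3}}\le\Big(\frac\ell L\Big)^{1/3}L^{1/10}\Big(\frac t\ell\Big)^{7/20}+\frac{t^{1/2}}{L^{1/3}\ell^{1/6}}\le C\ell^{-1/60}.$$
Summing over $\nu$, we find
$$\sum_{\substack{\mathfrak D\text{ connected}\\\ell\text{ edges}}}\int_{[0,2t]^n}f_{\mathfrak D}\le L^{-n/3}\,\ell^{1+n/3}\big(C\ell^{-1/60}\big)^\ell.\tag{VI.3}$$
The sum over $\ell$ converges and is at most $CL^{-n/3}\le Ct^{-n/2}$.

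For a trivial component $f_\bullet$, Eq. (V.6) gives
$$\int_{t/2}^{3t/2}f_\bullet\le C\int_0^\infty(1-e^{-s/t})f_\bullet(s)\,ds=C\big[g_a-g_a(\lambda_++1/t)\big]\le Ct^{-1/2}.$$
Summing over the partitions of the faces into components yields $\int_{[t/2,3t/2]^n}f\le Ct^{-n/2}$.

By the spectral theorem, $f$ is a positive mixture of exponentials of linear functions, and is therefore convex. Its value at the center of the cube is at most its average, so
$$f(t,\dots,t)\le Ct^{-3n/2}.$$
For $t\le1$, use $e^{tx}\le1+e^x$. This proves Eq. (IV.4) and completes the proof of Theorem 2.

### C. The Universal Limit

For $\tau_j>0$, define
$$\Psi_L(\boldsymbol\tau)=\mathbb E\prod_{j=1}^n\operatorname{Tr}e^{\tau_j\gamma L^{2/3}(\mathcal W-\lambda_+)}.$$
We show that it has the same limit for every admissible ensemble. Its diagram expansion is the one above, now summed over the marked labels as well. Let $\mu_j$ be the Laplace variable for $\tau_j$, so that $\zeta_j=\mu_j/(\gamma L^{2/3})$.

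Since $\max F_{ab}=o(L^{1/3})$, Eqs. (V.6) and (V.7) give, uniformly in the labels,
$$g(z_j)=(1+o(1))\,g,\qquad\Gamma_{ab}(z_i,z_j)=\frac{1+o(1)}{L^{2/3}}\,\frac{\psi_a\psi_b}{g_ag_b}\,\frac{\sqrt{\gamma/(AB)}}{\sqrt{\mu_i}+\sqrt{\mu_j}}.$$

Take a connected nontrivial diagram with $\nu'\le n$ marked vertices. Its transform includes the Jacobian $(\gamma L^{2/3})^{-n}$ and has order $L^{\nu+\nu'-2\ell/3-2n/3}$. By Eq. (VI.2), it tends to zero unless $\nu'=n$ and $2\ell=3\nu+n$.

In that remaining case, every marked vertex is a leaf and every other vertex has degree three. The label sum gives $LA$ at each leaf and $LB$ at each other vertex. The constants cancel by the choice of $\gamma$:
$$\gamma^{-n}A^nB^\nu\Big(\frac\gamma{AB}\Big)^{\ell/2}=B^{\,n/3+\nu-2\ell/3}=1.$$
The transform therefore converges to $\prod_{\text{edges}}(\sqrt{\mu_i}+\sqrt{\mu_j})^{-1}$, which does not depend on the ensemble.

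For the trivial component $\Psi_\bullet$, Eq. (V.6) gives
$$\int_0^\infty(1-e^{-\mu\tau})\Psi_\bullet(\tau)\,d\tau=\frac{L^{1/3}}\gamma\,\overline{gw}\longrightarrow\sqrt\mu.$$
The Laplace transform of $(1-e^{-\tau})\Psi_\bullet$ thus converges to $\sqrt{\mu+1}-\sqrt\mu$.

By the continuity theorem for Laplace transforms, each diagram converges vaguely, as a measure on $(0,\infty)^n$, to a limit independent of the ensemble. Equation (VI.3) makes the sum over diagrams uniformly convergent on compact sets: the label sums and the Jacobian contribute $CL^{n/3}$, which cancels its prefactor. Thus $\Psi_L\,d\boldsymbol\tau$ converges vaguely.

The functions $\Psi_L$ are convex and, by Eq. (IV.4), locally uniformly bounded. They therefore converge pointwise. The limit is that of the GOE, which is the case of independent spins.

*Completion of the proof of Theorem 1.* At $t_j=\tau_j\gamma L^{2/3}$, the right side of Eq. (II.8) is $O(L^{-1/3})$. Hence
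$$\Big\langle\prod_{j=1}^n\sum_ie^{\tau_j\gamma L^{2/3}(\lambda_i-\lambda_+)}\Big\rangle$$
has the GOE limit for every $n$ and all $\tau_j>0$.

These are the Laplace transforms of the moment measures of the rescaled eigenvalues. The moment measures, and hence the correlation measures, therefore converge to those of the GOE Airy process. The case $n=1$ also bounds the expected number of points above $x$ by $Ce^{-x}$, so no point escapes to $+\infty$. The Airy process is determined by its correlation functions, and joint convergence of the $k$ largest points follows [11, Section 5 of the first paper and Lemma 2 of the second]. The other assertions were proved in Sections III and V. ∎

## VII. Scope of the Method and Extensions

Some decay of correlations is necessary. Applying $\mathcal M$ to the constant vector and using $G\ge0$ gives
$$\langle\|\mathcal M\|^2\rangle\ge\frac1L\langle|\mathcal M\mathbf 1|^2\rangle\ge\sum_xG(x,0).\tag{VII.1}$$
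For the nearest-neighbor model, Griffiths' inequality gives $\liminf_LG(\mathbf r)\ge G_\infty(\mathbf r)$. The right side therefore diverges for $T<T_c$, by long-range order. It also diverges at the planar critical point, where $G_\infty(x,0)$ decays as $|x|^{-1/4}$ [23].

At fixed temperature, Theorem 1 thus covers every nearest-neighbor case in which the norm stays bounded in mean square, with one possible exception: the critical point in three dimensions. We do not settle that case. Its expected decay $r^{-1-\eta}$ is too slow for Eq. (II.4).

We also make no claim about the eigenvalues below the magnetization outlier for $T<T_c$, or about spin glasses. Equation (IV.1) requires nonnegative couplings and zero field. On the other hand, Sections IV–VI never use the range of the couplings or the geometry outside the slice. They apply to any long-range or decorated ferromagnet satisfying Definition 1.

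## VIII. Outlook

For admissible ferromagnets, the two-point function determines both the bulk density and the limiting law of the extreme eigenvalues. At the edge it enters only through $\lambda_+$ and $\gamma$, and all higher cumulants together change the rescaled trace moments by $O(L^{-1/3})$. Critical correlations in $d\ge4$ therefore leave the edge in the GOE class.

The three-dimensional critical point is the natural next problem. The first question there is whether the edge solution $g$ stays bounded near zero momentum, since that bound is what produces the square-root edge in Section V.

## Appendix A: Properties of the Four-Point Bound

*Positivity.* The function $(1+x)^{-3/10}$ is positive, decreasing, and convex on $[0,L/2]$. It is therefore a nonnegative mixture of a constant and the tent functions $(\varrho-x)_+$ with $\varrho\le L/2$. Each tent, as a function of distance on $\mathbb R/L\mathbb Z$, is the autocorrelation of an arc and so is positive definite. This is Pólya's criterion, and the property passes to the subgroup $\mathbb Z_L$.

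Every factor of $\mathcal U$ is thus a nonnegative combination of characters of $\mathbb Z_L^8$, and so is their product. Hence $\tilde{\mathcal U}\ge0$.

*Paired sums.* We have $\sum_x\kappa(x)^4\le C$, because $6/5>1$. A pairing of the eight coordinates contains zero, two, or four pairs that join an $x$ to a $y$. Since $Q$ is symmetric, there are three cases.

With no mixed pairs, the sum is
$$\Big[\sum_{a,b}\kappa(a-b)^4\Big]^2\le CL^2.$$

With two mixed pairs, it is $\sum_{a,b}\big[\sum_xQ(a,b,x,x)\big]^2$. The Cauchy–Schwarz inequality gives
$$\sum_xQ(a,b,x,x)\le\sum_x\kappa(a-x)^2\kappa(b-x)^2\le C,$$
so the total is again at most $CL^2$.

With four mixed pairs, the sum is $\sum_{x_1,\dots,x_4}Q^2$. The arithmetic–geometric mean inequality gives
$$Q^2=\prod_{i=1}^4\prod_{j\ne i}\kappa(x_i-x_j)\le\frac14\sum_{i=1}^4\prod_{j\ne i}\kappa(x_i-x_j)^4,$$
whose sum is at most $CL$. This proves both properties used in Section IV.
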